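\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\rK}{{\rm K}}
\newcommand{\rE}{{\rm E}}
\newcommand{\St}{{\rm St}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Mat}{{\rm M}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Nrd}{{\rm Nrd}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bF}{\mathbf F}
\newcommand{\sK}{\mathsf K}
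\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\CHA}{{\rm CH}^2_{\mathbb A}}
\newcommand{\CHE}{\widetilde{\rm CH}{}^2_{\mathbb A}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Adelic Riemann-Roch for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the adelic Riemann-Roch theorem of Chinburg, Pappas and Taylor for every finite group $G$ and every normal arithmetic surface, with no assumption on the group algebra or on the fibers. For regular surfaces we then give a formula of Deligne type for all group ring bundles, with or without elementary structure. It computes $N$ times the equivariant Euler characteristic, where $N$ is the least common multiple of $2$ and the Schur indices of $G$. We show that no additive functorial central extension by $\rK_2$ yields a smaller multiplier.
\end{abstract}

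\maketitle

\centerline{\sc Contents}
\medskip

\noindent\ \ \ \ \ \ Introduction\\
\S 1. \ Relative $\rK$-groups and adelic Chow groups\\
\S 2. \ Local symbols and the pushdown map\\
\S 3. \ Steinberg cocycles and the second Chern class\\
\S 4. \ The Riemann-Roch theorem; bundles with elementary structure\\
\S 5. \ The Riemann-Roch theorem; general bundles\\
\S 6. \ Appendix: Central extensions and Schur indices\\
\phantom{a} \ \ \ References

\section*{Introduction}

This paper is about computing equivariant Euler characteristics on arithmetic surfaces from local data. By an arithmetic surface we mean a normal integral scheme $Y$ whose structure morphism $f:Y\to\Spec(\Z)$ is projective and flat of relative dimension $1$. Let $G$ be a finite group and let $\E$ be an $\O_Y[G]$-bundle, \emph{i.e.} a sheaf of $\O_Y[G]$-modules which is Zariski locally free of some finite rank $n$. Its cohomology is a perfect complex of $\Z[G]$-modules, and so has a class
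\[
\chi^P(Y,\E)\in\rK_0(\Z[G])=\Z\oplus\Cl(\Z[G]).
\]
We write $\bar\chi^P(Y,\E)$ for the component in the class group.

Chinburg, Pappas and Taylor \cite{CPT} study this class using the adeles of Beilinson and Parshin. Bases of the completed stalks of $\E$ are related by transition matrices over the multicompletions of $Y$. When all these matrices are elementary, the bases are said to form an \emph{elementary structure}. Lifting the matrices to Steinberg groups then produces a cocycle with values in $\rK_2$, and from it a class $c_2(\E)$ in an adelic Chow group $\CHA(Y[G])$. The main result of \cite{CPT} expresses $\chi^P(Y,\E)$ through the local symbols of this cocycle. It has three hypotheses:
\begin{itemize}
\item[(S)] $\Q[G]$ is a product of matrix algebras over fields;
\item[(H)] $Y$ is regular, every component of every fiber is smooth and of multiplicity one, and the fibers over the primes dividing $|G|$ are irreducible;
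\item[(E)] $\E$ has an elementary structure.
\end{itemize}
The first two are used there already to construct $c_2(\E)$ and the pushdown $f_*$, and the removal of (S) is posed as a problem in the introduction of \cite{CPT}. Our first result removes both (S) and (H).

\begin{theorem}\label{A}
Let $G$ be any finite group and $Y$ any arithmetic surface.

a) The local symbols define a homomorphism $f_*:\CHA(Y[G])\to\Cl(\Z[G])$.

b) If an $\O_Y[G]$-bundle $\E$ of rank $n$ has an elementary structure, then it has one whose Steinberg cocycle defines a class $c_2(\E)\in\CHA(Y[G])$. If the fibers over the primes dividing $|G|$ are reduced, every elementary structure has this property.

c) For every such structure,
\[
\chi^P(Y,\E)-\chi^P(Y,\O_Y[G]^n)=-f_*(c_2(\E)).
\]
\end{theorem}

The Chow group and the Chern class are those of \cite{CPT}, and under (S) and (H) so is $f_*$ (see Remark \ref{sign} about a sign). Theorem \ref{RR} below says more. The ring $\Z[G]$ may be replaced by any order in a semisimple $\Q$-algebra, and $c_2(\E)$ determines the class of $\E$ in the Grothendieck group of $\O_Y[G]$, before any pushdown.

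We next turn to (E). For trivial $G$, the appendix of \cite{CPT} treats all bundles by an adelic form of Deligne's formula \cite{De}, which involves $c_1^2-2c_2=2\,{\rm ch}_2$. For general $G$, put
\[
N={\rm lcm}\bigl(2,\ m_\Q(\chi)\ :\ \chi\ \text{an irreducible character of } G\bigr),
\]
where $m_\Q(\chi)$ is the Schur index. In \S\ref{general} we attach to every bundle a class $s_N(\E)$ which plays the role of $N\cdot{\rm ch}_2(\E)$. It is minus the second Chern class of a bundle built from $\E$ and its dual. That bundle is a module over an order $\Gamma\subset\Mat_N(\Q[G])$, chosen once for each $G$, with $\Cl(\Gamma)=\Cl(\Z[G])$. The order comes with a constant $\kappa\in\rK_0(\Gamma)$. The class $s_N(\E)$ lies in a variant $\CHE(Y,\Gamma)$ of the adelic Chow group, formed with relative $\rK_2$-groups.

\begin{theorem}\label{B}
Let $G$ be any finite group and $Y$ an arithmetic surface whose dualizing sheaf $\omega$ is invertible, for example a regular one. For every $\O_Y[G]$-bundle $\E$ we have
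\[
N\cdot\bar\chi^P(Y,\E)=f_*(s_N(\E))-\frac N2\, f_*\bigl(c_1(\E)\cap c_1(\omega)\bigr)-\frac{\deg(\E_\Q)}{|G|}\,\kappa
\]
in $\Cl(\Z[G])=\Cl(\Gamma)\subset\rK_0(\Gamma)$.
\end{theorem}

Suppose that some automorphism of $G$ sends each element to a conjugate of its inverse, as happens for abelian, dihedral and symmetric groups and for $\GL_m(\mathbb F_q)$. Then $N=2$, and we can take $\Gamma=\Mat_2(\Z[G])$ and $\kappa=0$.

One would like to have the multiplier $2$ for every group. This cannot be achieved with characteristic classes of the present kind. Such a class comes from a central extension of $\GL(F[G])$ by $\rK_2(F[G])$, functorial in the field $F$. To represent $-m\cdot{\rm ch}_2$, the extension must be additive and of level $m$ (Definition \ref{level}).

\begin{theorem}\label{C}
An additive functorial extension of level $m$ exists if and only if $N$ divides $m$. The level of any functorial extension, additive or not, is divisible by all the Schur indices of $G$.
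\end{theorem}

In particular, the extension of level $1$ which defines $c_2$ for all bundles in \cite[\S 10]{CPT} has no analogue when (S) fails. We do not know whether $s_N(\E)$ can always be defined in $\CHA(Y[G])$ itself.

Our method differs from that of \cite{CPT}, which reduces to $\PP^1$ and uses determinants of lattices. We regard a lift of a matrix to the Steinberg group as a null-homotopy of a loop in $\rK$-theory. The lifts along curves then move the class $[\E]-[\O_Y[G]^n]$ onto finitely many closed points, and the Steinberg cocycle measures what remains at each point. The symbol at a vertical flag is constructed modulo $p^k$ for all $k\geq0$ at once. The limit over $k$ gives Kato's residue on each representation, while the case $k=0$ is a boundary map in $\rK$-theory with supports. Their comparison shows that integral elements have integral symbols, which is the delicate point in \cite{CPT}.

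Several ideas are borrowed. Defining the vertical symbol from the horizontal ones is due to Kato \cite{Ka}; see also Liu \cite{Li}. The pushout we use for this is the continuous $\rK$-theory of Morrow \cite{Mo} and Kerz-Saito-Tamme \cite{KST}. Reciprocity laws are derived from localization sequences in \cite{BGW} and \cite{MY}, and adelic descent for $\rK$-theory is proved in \cite{Kim}. Chow groups of non-commutative algebras are defined through $\rK$-theory with supports in \cite{BK}, following Quillen and Balmer. Theorem \ref{RR} is modeled on Grothendieck's Riemann-Roch theorem without denominators, and Theorem \ref{C} is in the spirit of \cite{BD}. Among related theorems, Osipov \cite{Os} gives an adelic Riemann-Roch theorem for surfaces over a field, without a group. Reede \cite{Ree} treats modules over Azumaya algebras in Arakelov theory. Pappas \cite{Pa} uses Adams operations to bound Euler characteristics of unramified covers, and to localize those of tame covers, for arbitrary $G$.

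The Chow groups are discussed in \S 1, the symbols in \S 2 and the Chern class in \S 3. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S 4, \S 5 and \S 6 respectively.
\medskip

\noindent{\sc Notations:}
\begin{itemize}
\item $\La$ is a $\Z$-order in a semisimple $\Q$-algebra $A$ with center $Z$, and $\La_p$, $A_p$, $Z_p$ are the $p$-adic completions. A prime $p$ is \emph{good} if $\La_p$ is a product of matrix rings over commutative rings. Almost all primes are good; for $\La=\Z[G]$, all $p\nmid|G|$ are.
\item $\rE(R)$ and $\St(R)$ are the stable elementary and Steinberg groups. The elements $x_{ij}$, $w_{ij}$, $h_{ij}$ are as in \cite[\S 9]{Mi}, so that
\[
\{u,v\}=[h_{12}(u),h_{13}(v)]=h_{ij}(uv)h_{ij}(u)^{-1}h_{ij}(v)^{-1}.
\]
\item A superscript $\flat$ denotes the image of a group under the evident map.
\item A sign is \emph{universal} if it depends only on the conventions for boundary maps and products, and not on $Y$, $\La$ or the bundle. One example suffices to determine such a sign.
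\end{itemize}

\section{Relative $\rK$-groups and adelic Chow groups}

\subsection{The adelic Chow group}
We write $0$ for the generic point of $Y$, $C$ for an irreducible curve or its generic point, and $x$ for a closed point. A \emph{flag} $Cx$ is a pair with $x\in C$, and a \emph{divisor} is a finite union of curves.

The ring $\hO_0=K$ is the function field, and $\hO_C$, $\hO_x$ are the completed local rings. By excellence, $\hO_x$ is a normal domain. The ring $\hO_{Cx}$ is the product of the completed local rings of $\hO_x$ at the height one primes above $C$. For $\eta=C$, $x$ or $Cx$ we set $\hO_{0\eta}=K\otimes_{\O_Y}\hO_\eta$. This is the union, over all divisors $D$, of the subrings $\hO_\eta[D^{-1}]$ of elements regular off $D$. For any index $\zeta$ we put $\La_\zeta=\hO_\zeta\otimes_\Z\La$.

Let $\mathcal Z\subset\prod_{Cx}\rK_2(\La_{0Cx})$ be the group of families $(z_{Cx})$ such that:
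\begin{itemize}
\item[(PK1)] for almost all $C$, we have $z_{Cx}\in\rK_2(\La_{Cx})^\flat$ for all $x\in C$;
\item[(PK2)] for each $C$ and each $k\geq1$, for almost all $x\in C$,
\[
z_{Cx}\in\rK_2(\La_{Cx},\mathfrak p^k)^\flat\cdot\rK_2(\hO_x[C^{-1}]\otimes\La)^\flat ,
\]
where $\mathfrak p$ is generated by a uniformizer of $\hO_C$.
\end{itemize}
Let $\mathcal B$ be the subgroup of the product generated by the images of:
\begin{itemize}
\item[(01)] families $b_C\in\rK_2(\La_{0C})$ with $b_C\in\rK_2(\La_C)^\flat$ for almost all $C$;
\item[(02)] families $b_x\in\rK_2(\hO_x[D^{-1}]\otimes\La)$, with $D$ independent of $x$;
\item[(12)] all families $b_{Cx}\in\rK_2(\La_{Cx})$.
\end{itemize}
We set $\CHA(Y,\La)=\mathcal Z\mathcal B/\mathcal B$. For $\La=\Z[G]$ this is the group $\CHA(Y[G])$ of \cite[\S 2]{CPT}.

\subsection{$\rK$-theory with supports}
For a Noetherian scheme $X$ and a closed subset $W$, let $\bK^W(X)$ be the non-connective $\rK$-theory spectrum of ${\rm Perf}_W(X)\otimes_\Z{\rm Perf}(\La)$, the category of perfect complexes of $\O_X\otimes\La$-modules supported on $W$. Its homotopy groups are written $\rK_i^W(X)$. We omit $W$ if $W=X$, and write $p$ for the locus $p=0$. We use three standard properties.
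\begin{itemize}
\item \emph{Localization:} for $W'\subset W$ there is a fiber sequence
\[
\bK^{W'}(X)\to\bK^W(X)\to\bK^{W-W'}(X-W').
\]
\item \emph{Excision:} a flat morphism $X'\to X$ which is an isomorphism over $W$ induces an equivalence on $\bK^W$.
\item \emph{Continuity:} $\bK$ turns filtered limits of schemes with affine transition maps into colimits.
\end{itemize}
Without coefficients these are in \cite[\S 7]{TT}. They come from exact sequences, equivalences and filtered colimits of categories. All of these are preserved by tensoring with ${\rm Perf}(\La)$, so the properties hold with coefficients (see \cite{BGT}).

For $\eta=C$, $x$ or $Cx$, define
\[
\bF_Y={\rm fib}\bigl(\bK(Y)\to\bK(\La_0)\bigr),\qquad \bF_\eta={\rm fib}\bigl(\bK(\La_\eta)\to\bK(\La_{0\eta})\bigr).
\]
These are the colimits over $D$ of $\bK^D(Y)$ and $\bK^D(\hO_\eta)$. Apply localization to finite sets of closed points in $D$, pass to the limit, and use excision. This gives a map of fiber sequences
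\begin{equation}\label{fib}
\begin{matrix}
\bigoplus_y\bK^y(\hO_y)&\to&\bF_Y&\to&\bigoplus_C\bF_C\\
\downarrow&&\downarrow&&\downarrow\\
\bK^x(\hO_x)&\to&\bF_x&\to&\bigoplus_{C\ni x}\bF_{Cx}
\end{matrix}
\end{equation}
in which $y$ runs over the closed points and the left arrow is the projection.

\subsection{Steinberg lifts as homotopies}\label{dict}
Points and paths of a spectrum are those of its infinite loop space, and paths are composed from left to right. An isomorphism of finitely generated projective $R$-modules gives a path in $\bK(R)$. In particular $g\in\GL_n(R)$, acting on row vectors, gives a loop $\langle g\rangle$.

The homotopy fiber of $B\GL(R)\to B\GL(R)^+$ has fundamental group $\St(R)$ \cite[IV.1]{We}. Hence a lift of $g$ to $\St(R)$ is the same as a homotopy class of null-homotopies of $\langle g\rangle$. This correspondence respects products and ring homomorphisms.

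For an inclusion $R\subset S$, let $\St(S,R)$ be the group of elements of $\St(S)$ whose image lies in $\GL(R)$. By the above, there is a homomorphism
\begin{equation}\label{rel}
\St(S,R)\to\pi_1\,{\rm fib}\bigl(\bK(R)\to\bK(S)\bigr).
\end{equation}

\begin{lemma}
The map (\ref{rel}) is surjective, with kernel $\St(R)^\flat$.
\end{lemma}

\begin{proof}
Use the exact sequence $\rK_2(R)\to\rK_2(S)\to\pi_1\to\rK_1(R)\to\rK_1(S)$. The group $\St(S,R)$ contains $\rK_2(S)$ and maps onto the kernel of the last arrow. This gives surjectivity. An element of the kernel of (\ref{rel}) lies over $\rE(R)$. Modulo $\St(R)^\flat$ it therefore lies in $\rK_2(S)$, and then in $\rK_2(R)^\flat$.
\end{proof}

We can thus define abelian groups, written additively,
\[
\sK_\eta=\St(\La_{0\eta},\La_\eta)/\St(\La_\eta)^\flat=\pi_1\bF_\eta .
\]
The group $\sK_\eta$ contains $\rK_2(\La_{0\eta})/\rK_2(\La_\eta)^\flat$, and the quotient is the kernel of $\rK_1(\La_\eta)\to\rK_1(\La_{0\eta})$.

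\subsection{The extended Chow group and the cycle class}
Put
\[
\sT_x=\rK^x_0(\hO_x),\qquad \sC_x={\rm coker}\Bigl(\sK_x\to\bigoplus\nolimits_{C\ni x}\sK_{Cx}\Bigr).
\]
The lower row of (\ref{fib}) has boundary maps $\partial_{Cx}:\sK_{Cx}\to\sT_x$. Their universal sign will be fixed in Proposition \ref{symb}(c). Their sum embeds $\sC_x$ in $\sT_x$. By (\ref{fib}), the image in $\sC_x$ of an element of $\sK_C$ is the $x$-component of its boundary in the upper row, so it vanishes for almost all $x$.

\begin{definition}
We set $\CHE(Y,\La)={\rm coker}\bigl(\bigoplus_C\sK_C\to\bigoplus_x\sC_x\bigr)$. A family $w_{Cx}\in\sK_{Cx}$ is a \emph{cycle} if for each $x$ almost all $w_{Cx}$ vanish, and the resulting element of $\sC_x$ is zero for almost all $x$. A cycle $w$ has a class $[w]\in\CHE(Y,\La)$.
\end{definition}

The upper row of (\ref{fib}) now gives an \emph{injective} homomorphism $\cl'$ and a cycle class map $\cl$:
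\[
\cl:\ \CHE(Y,\La)\xrightarrow{\ \cl'\ }\pi_0\bF_Y\longrightarrow\pi_0\bK(Y).
\]

\begin{lemma}\label{compare}
Every element of $\mathcal Z\mathcal B$ is a cycle. Taking classes defines a homomorphism $\CHA(Y,\La)\to\CHE(Y,\La)$.
\end{lemma}

\begin{proof}
An element of $\rK_2(\hO_x[C^{-1}]\otimes\La)$ gives an element of $\sK_x$ whose image in $\sK_{C'x}$ is zero for $C'\neq C$. Its image in $\sK_{Cx}$ is therefore killed by $\partial_{Cx}$. By (PK1) and (PK2), it follows that
\begin{equation}\label{finite}
\partial_{Cx}(z_{Cx})=0\ \text{ for almost all flags, if } z\in\mathcal Z .
\end{equation}
Together with (PK1), this shows that $z$ is a cycle. Families of types (02) and (12) vanish in every $\sC_x$, and those of type (01) come from $\bigoplus_C\sK_C$.
\end{proof}

All our computations of $\cl'$ rest on the next lemma.

\begin{lemma}\label{glue}
Let $\alpha$ be a point of $\bF_Y$. Suppose given a path from its image in $\bigoplus_C\bF_C$ to the base point, with components $\tau_C$. Suppose also given, for each $x$, a path $\tau_x$ from its image in $\bF_x$ to the base point. Then the classes $w_{Cx}\in\sK_{Cx}$ of the loops $\tau_C^{-1}\tau_x$ form a cycle, and $\cl'[w]=\pm[\alpha]$ with a universal sign.
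\end{lemma}

\begin{proof}
The pair $(\alpha,(\tau_C))$ is a point $\beta$ of the fiber in the upper row of (\ref{fib}), and $\beta$ maps to $\alpha$. Its component $\beta_x$ is the point of the fiber in the lower row given by the image of $\alpha$ and the path $(\tau_C)_{C\ni x}$. Move this point along $\tau_x$. It becomes the base point of $\bF_x$ together with the loop $(\tau_x^{-1}\tau_C)_C$ in $\bigoplus_{C\ni x}\bF_{Cx}$. Hence almost all $w_{Cx}$ vanish for fixed $x$, and $[\beta_x]=\pm\sum_C\partial_{Cx}(w_{Cx})$. Since $[\beta]$ lies in $\bigoplus_x\sT_x$ and $\sC_x$ embeds in $\sT_x$, the lemma follows.
\end{proof}

\section{Local symbols and the pushdown map}

\subsection{The class group}
Let $\sT_p=\rK_0^p(\Z_p)=\rK_0^p(\Z)$. Normalize the boundary $\delta:\rK_1(A_p)\to\sT_p$ by $\delta(\la)=[\La_p^n/\La_p^n\la]$ for integral matrices $\la$. Its kernel is $\rK_1(\La_p)^\flat$. The exact sequence $\rK_1(A)\to\bigoplus_p\sT_p\to\rK_0(\La)$ shows that $\delta$ embeds
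\begin{equation}\label{Fro}
\Cl(\La)=\frac{\prod_p'\rK_1(A_p)}{\rK_1(A)^\flat\cdot\prod_p\rK_1(\La_p)^\flat}
\end{equation}
in $\rK_0(\La)$. If a locally free module $M$ has rational and $p$-adic bases related by $e_0=\la_pe_p$, the idele $(\la_p)$ goes to $[M]-[\La^n]$. This is the identification used in \cite[\S 5]{CPT}. For $\La=\Z[G]$, Swan's theorem says that $\Cl(\La)$ is the whole subgroup of classes of rank zero.

The reduced norm identifies $\rK_1(A_p)$ with $Z_p^\times$ \cite[\S 45]{CR}. For $k\geq1$ let $U_k=\Nrd(1+p^k\La_p)$. This is the image in $\rK_1(A_p)$ of the kernel of $\rK_1(\La_p)\to\rK_1(\La/p^k)$. It is open, because $\Nrd$ is a power map on each factor of the center, and its elements are congruent to $1$ modulo $p^k$. Hence $\rK_1(A_p)=\varprojlim_k\rK_1(A_p)/U_k$.

Cohomology gives $\chi:\pi_0\bK(Y)\to\rK_0(\La)$, which on $\O_Y[G]$-bundles is $\chi^P$. For $x$ over $p$, its composite with $\sT_x\to\pi_0\bK(Y)$ factors through restriction of scalars $\chi_x:\sT_x\to\sT_p$. We put
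\[
\tilde f_{Cx}=\chi_x\circ\partial_{Cx}:\ \sK_{Cx}\to\sT_p .
\]
The sum of these local maps is a homomorphism
\begin{equation}\label{push}
f_*=\chi\circ\cl:\ \CHE(Y,\La)\to\rK_0(\La).
\end{equation}
In the rest of this section we compute it by symbols.

\subsection{The construction of the symbols}\label{construct}
Fix $x$ over $p$. Let $R=\hO_x$, with fraction field $L$. Let $S$ be the semilocalization of $R$ at the height one primes containing $p$. Then $S[1/p]=L$, and the $p$-adic completion $\hat S$ is the product of the $\hO_{Cx}$ with $C$ vertical.

For a height one prime $\mathfrak q\not\ni p$, the residue field $k(\mathfrak q)$ is finite over $\Q_p$. Localization, d\'evissage and the norm give
\[
{\rm tame}_{\mathfrak q}:\ \rK_2(L_{\mathfrak q}\otimes\La)\to\rK_1(k(\mathfrak q)\otimes\La)\to\rK_1(A_p),
\]
where $L_{\mathfrak q}$ is the completion. We normalize this so that $\{u,\varpi\}$ goes to the norm of $\bar u$, for a unit $u$ and a uniformizer $\varpi$. For \emph{horizontal} $C$ we define
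\[
f_{*Cx}=\prod\nolimits_{\mathfrak q|C}{\rm tame}_{\mathfrak q}^{-1}:\ \rK_2(\La_{0Cx})\to\rK_1(A_p).
\]

For the vertical case, let $\mathcal H$ be the kernel of ${\rm Perf}(R)\to{\rm Perf}(S)$. If $g\in R$ is a unit in $S$, then $R/(g,p)$ is finite, so $R/(g)$ is finitely generated over $\Z_p$. Restriction of scalars therefore gives a $\Z_p$-linear functor $\mathcal H\to{\rm Perf}(\Z_p)$. Tensor these categories over $\Z_p$ with any $\Z_p$-algebra $\Sigma$. The boundary map followed by restriction of scalars is a map of spectra
\[
\rho:\ \bK(S\otimes_{\Z_p}\Sigma)\to\bK(\Sigma)[1],
\]
natural in $\Sigma$. For $\Sigma=A_p$ we are dealing with torsion complexes over the Dedekind ring $R[1/p]$. Thus, with a suitable universal sign,
\begin{equation}\label{rho}
\rho=\prod\nolimits_{\mathfrak q\not\ni p}{\rm tame}_{\mathfrak q}\quad\text{on }\rK_2(L\otimes\La).
\end{equation}

For a ring $T$ without $p$-torsion and $k\geq0$, let $\bK^{(k)}(T)$ be the homotopy pushout of
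\[
\bK(T/p^k)\longleftarrow\bK(T)\longrightarrow\bK(T[1/p]).
\]
This is the cofiber of the map from the $\rK$-theory of $T$ with support in $p=0$ to $\bK(T/p^k)$. By excision, $\bK^{(k)}(S\otimes\La)\simeq\bK^{(k)}(\hat S\otimes\La)$. Applying $\rho$ to $\Sigma=\La/p^k$, $\La_p$ and $A_p$, we obtain maps
\[
\rho_k:\ \rK_2(\hat S[1/p]\otimes\La)\to\pi_2\bK^{(k)}(\hat S\otimes\La)=\pi_2\bK^{(k)}(S\otimes\La)\to\pi_1\bK^{(k)}(\La_p),
\]
compatible as $k$ varies.

For $k\geq1$, reduction from $\La_p$ to $\La/p^k$ is surjective on $\rK_1$ and injective on $\rK_0$. The Mayer-Vietoris sequence then gives $\pi_1\bK^{(k)}(\La_p)=\rK_1(A_p)/U_k$. For $k=0$ the group is $\sT_p$, and the transition map to it is $\pm\delta$. The source of $\rho_k$ is the product of the groups $\rK_2(\La_{0Cx})$ with $C$ vertical. For \emph{vertical} $C$ we define $f_{*Cx}:\rK_2(\La_{0Cx})\to\rK_1(A_p)$ as the restriction of $\varprojlim_k\rho_k$ to the corresponding factor.

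\begin{proposition}\label{symb}
a) If $C$ is horizontal, $f_{*Cx}$ is trivial on $\rK_2(\La_{Cx})^\flat$. If $C$ is vertical, it sends the kernel of $\rK_2(\La_{Cx})\to\rK_2(\La_{Cx}/p^k)$ into $U_k$.

b) For $b\in\rK_2(\La_{0x})$ we have $\prod_{C\ni x}f_{*Cx}(b)=1$.

c) For a suitable universal sign of $\partial_{Cx}$, which we now fix, $\delta\circ f_{*Cx}=\tilde f_{Cx}$ on $\rK_2(\La_{0Cx})$ for every flag. In particular
\[
f_{*Cx}\bigl(\rK_2(\La_{Cx})^\flat\bigr)\subset\rK_1(\La_p)^\flat .
\]

d) Let $\theta:A_p\to\Mat_d(E)$ be a representation over a finite extension $E$ of $\Q_p$, and let $C$ be vertical. Then $\det\theta\circ f_{*Cx}$ is the composite of $\theta_*:\rK_2(\La_{0Cx})\to\rK_2(\hO_{0Cx}\otimes_{\Q_p}E)$ with Kato's residue map to $E^\times$.
\end{proposition}

\begin{proof}
Part (a) is immediate from the definitions. Part (b) follows from (\ref{rho}): a prime $\mathfrak q$ which lies above no curve of $Y$ satisfies $\hO_{0x}\subset R_{\mathfrak q}$, and so contributes nothing.

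(c) For horizontal $C$, restriction of scalars maps the fiber sequence
\[
\bK^x(R)\to\bK^C(R)\to\bK^C(R[1/p])=\bF_{Cx}
\]
to $\bK^p(\Z_p)\to\bK(\La_p)\to\bK(A_p)$. Hence $\delta f_{*Cx}=\pm\tilde f_{Cx}$ with a universal sign.

For vertical $C$ we have $\delta f_{*Cx}=\pm\rho_0$. To identify $\rho_0$, map the fiber sequence defining $\rho$ for $\Sigma=\La_p$ to the one for $\Sigma=A_p$. The fibers of the three maps form the sequence
\[
\bK^x(R)\to\bK^p(R)\to\bK^p(S)=\bigoplus\nolimits_{C\ \rm vertical}\bF_{Cx}.
\]
So, up to a universal sign, $\rho_0$ is the map to $\sK_{Cx}$, followed by the boundary of this sequence and by restriction of scalars. That composite is $\tilde f_{Cx}$.

To compare the two signs, take $\La=\Z$, the origin $x$ of the fiber of $\PP^1_\Z$ over $p$, and $b=\{p,t\}$. Its vertical and horizontal symbols are $p$ and $p^{-1}$. Since $\sum_C\partial_{Cx}(b)=0$ and $\delta(p)$ has infinite order, the two signs agree.

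(d) The construction applies to any $\Z_p$-order in a semisimple algebra, and it is functorial and Morita invariant. After conjugating $\theta(\La_p)$ into $\Mat_d(\O_E)$, we may assume $\La_p=\O_E$. Put $T=\hat S\otimes_{\Z_p}\O_E$. Then $T[1/p]$ is a product of two-dimensional local fields, in which $L\otimes_{\Q_p}E$ is dense.

Kato's reciprocity law (\cite{Ka}, \cite[Theorem 4.1]{Li}) concerns the fraction field of a two-dimensional complete normal local domain containing $\O_E$, with finite residue field. It says that the product of Kato's residues at the height one primes containing $p$ equals the product of the norms to $E$ of the tame symbols at the others. Apply it to the factors of the normalization of $R\otimes_{\Z_p}\O_E$. By (\ref{rho}), our map and Kato's agree on $\rK_2(L\otimes_{\Q_p}E)$.

Kato's residue of $\{u,v\}$ is continuous in each variable \cite[\S 3.4]{Li}, so it suffices to show the same for our symbol. After multiplying by a power of $p$, we may assume $v\in T$. The elements $u=1-p^kav$ with $a\in T$ form a neighborhood of $1$. For these, $\{u,v\}$ is, up to inversion, the image of the Dennis-Stein symbol $\langle p^ka,v\rangle\in\rK_2(T)$ \cite[III.5.11]{We}. That symbol is trivial modulo $p^k$, so (a) applies.
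\end{proof}

\begin{remark}\label{sign}
In \cite[\S 4.1]{CPT} the symbol $\{a,t\}$ is sent to $a$ at both kinds of flags. The reciprocity law (b) requires opposite normalizations, as in \cite{Li}. We have kept the vertical one, which is the one used in the proof in \cite[\S 9]{CPT}, and inverted the horizontal one. With this understood, (d) shows that our symbols are those of \cite{CPT} under (S) and (H).
\end{remark}

\subsection{The adelic pushdown}

\begin{theorem}\label{pushthm}
For $z\in\mathcal Z$, the products $\prod_{x|p}\prod_{C\ni x}f_{*Cx}(z_{Cx})$ converge in $\rK_1(A_p)$ and form an idele. Its class in $\Cl(\La)$ is $\chi(\cl[z])$. Consequently the symbols define a homomorphism $f_*:\CHA(Y,\La)\to\Cl(\La)$, compatible with (\ref{push}).
\end{theorem}

\begin{proof}
Fix $p$ and $k$. By (PK1) and Proposition \ref{symb}(a), only finitely many horizontal flags over $p$ contribute. Let $C$ be vertical over $p$, and let $x\in C$ lie on no other vertical curve. By Proposition \ref{symb}(a) and (b), $f_{*Cx}$ is trivial on $\rK_2(\hO_x[C^{-1}]\otimes\La)^\flat$. So (PK2) gives $f_{*Cx}(z_{Cx})\in U_k$ for almost all $x\in C$. This proves convergence.

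By (\ref{finite}) and Proposition \ref{symb}(c), the symbols at all but finitely many flags of $Y$ lie in the open subgroups $\rK_1(\La_p)^\flat$. Hence we obtain an idele, and its class is $\sum\tilde f_{Cx}(z_{Cx})=\chi(\cl[z])$. This vanishes on $\mathcal Z\cap\mathcal B$ by Lemma \ref{compare}.
\end{proof}

\subsection{The symbol on relative groups}
By Lemma \ref{inj} below, $\rK_2(\La_{0Cx})\to\sK_{Cx}$ is surjective unless $C$ is vertical over a prime which is not good. At the remaining flags, $\tilde f_{Cx}$ can be computed by a Birkhoff decomposition, as follows. This makes the first term in Theorem \ref{B} explicit, but it is not needed in the proofs.

Choose $t\in R$ so that $(p,t)$ is a system of parameters. As $R$ is Cohen-Macaulay, it is finite and free over $\Z_p[\![t]\!]$. Restriction of scalars commutes with $\partial$ and $\chi_x$, so we are reduced to $R=\Z_p[\![t]\!]$. Then $\sK_{Cx}=\rK_1^p(\Z_p\{\!\{t\}\!\})$. For $c\in\sT_p$, let $c\cdot t\in\sK_{Cx}$ be the product with the unit $t$, normalized by $\delta(a)\cdot t=\{a,t\}$.

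\begin{proposition}
Every $w\in\sK_{Cx}$ can be written as $w=w_++w_-+c\cdot t$, where $w_+$ comes from $\rK^p_1(\Z_p[\![t]\!])$, $w_-$ comes from $\rK^p_1(\Z_p[t^{-1}])$, and $c\in\sT_p$. For any such expression, $\tilde f_{Cx}(w)=c$.
\end{proposition}

\begin{proof}
View $x$ as the origin of the special fiber of $\PP^1_{\Z_p}$. By localization, the elements $w_+$ form the kernel of $\partial_{Cx}$, and the elements $\partial_{Cx}(w_-)$ form the kernel of $\sT_x\to\rK_0^p(\PP^1_{\Z_p})$. By the projective line theorem, an element of the last group is determined by its Euler characteristic and its restriction to $t=\infty$. This restriction vanishes on the image of $\sT_x$. So the kernel of $\tilde f_{Cx}$ consists of the sums $w_++w_-$. Finally $\tilde f_{Cx}(c\cdot t)=\pm c$ by linearity of the boundary, and the sign is $+$ because $f_{*Cx}\{a,t\}=a$.
\end{proof}

\section{Steinberg cocycles and the second Chern class}

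\subsection{Two lemmas}

\begin{lemma}\label{inj}
a) Let $\eta$ be a closed point, a vertical curve or a vertical flag over a good prime, and let $\hO_\eta\subset B$ be an inclusion of commutative rings. Then $\rK_1(\La_\eta)\to\rK_1(B\otimes\La)$ is injective.

b) If $C$ is horizontal and $\eta=C$ or $Cx$, then $\rK_1(\La_\eta)\to\rK_1(\La_{0\eta})$ is injective.
\end{lemma}

\begin{proof}
In (a), $\La_\eta$ is a product of matrix rings over commutative semilocal rings, so its $\rK_1$ is detected by determinants. In (b), $\La_\eta\cong B[\![t]\!]$ with $B$ semisimple. By localization and d\'evissage, the kernel is the image of the transfer $\rK_1(B)\to\rK_1(B[\![t]\!])$. This is zero, by additivity applied to $0\to M[\![t]\!]\xrightarrow{t}M[\![t]\!]\to M\to0$.
\end{proof}

The next lemma is a standard approximation argument. It replaces the approximation in ${\rm SL}$ of \cite[\S 2]{CPT}, which uses (S).

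\begin{lemma}\label{approx}
For every curve $C$ we have $\rE(\La_{0C})=\rE(\La_0)\cdot\rE(\La_C)$.
\end{lemma}

\begin{proof}
Write $g=\prod_ke_{i_kj_k}(a_k)$. Choose small $\epsilon_k$ with $a_k+\epsilon_k\in\La_0$, and put $g'=\prod_ke_{i_kj_k}(a_k+\epsilon_k)$. Then $g^{-1}g'$ is a product of matrices $h_k^{-1}e_{i_kj_k}(\epsilon_k)h_k$, where $h_k=\prod_{l>k}e_{i_lj_l}(a_l)$ does not depend on the $\epsilon$'s. For $\epsilon_k$ small enough, such a matrix has the form $1+uv$, with a column $u$ and a row $v$ over $\La_C$ and $vu=0$. It is elementary over $\La_C$, since $1+uv$ and $1+vu$ have the same class in $\rK_1$.
\end{proof}

\subsection{The class in the extended Chow group}\label{ext}
Let $\E$ be a locally free $\O_Y\otimes\La$-module of rank $n$. Choose bases $e_0$, $e_C$, $e_x$ of its completed stalks, and define transition matrices by $e_\zeta=\la_{\zeta\eta}e_\eta$. Thus $\la_{0x}=\la_{0C}\la_{Cx}$. The bases are \emph{generically elementary} if $\la_{0C}\in\rE(\La_{0C})$ and $\la_{0x}\in\rE(\La_{0x})$ for all $C$ and $x$. They form an \emph{elementary structure} if also $\la_{Cx}\in\rE(\La_{Cx})$ for all flags.

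Assume that the bases are generically elementary. Fix a divisor $D_0$ which contains the fibers over the primes that are not good, and outside which $e_0$ is a basis of $\E$. For $\eta=C$ or $x$ not contained in $D_0$, Lemma \ref{inj} gives $\la_{0\eta}\in\rE(\La_\eta)$. We can therefore choose lifts $\tilde\la_{0\eta}\in\St(\La_{0\eta})$ such that $\tilde\la_{0C}\in\St(\La_C)^\flat$ for almost all $C$. The product $\tilde\la_{0C}^{-1}\tilde\la_{0x}$ lifts $\la_{Cx}$, so it has a class
\[
w_{Cx}=[\tilde\la_{0C}^{-1}\tilde\la_{0x}]\in\sK_{Cx}.
\]

Consider the point $a=[\E]-[(\O_Y\otimes\La)^n]$ of $\bK(Y)$. Each basis $e_\eta$ gives a path $\gamma_\eta$ from the image of $a$ in $\bK(\La_\eta)$ to the base point, and $\gamma_\zeta^{-1}\gamma_\eta=\langle\la_{\zeta\eta}\rangle$. These identifications are compatible with each other, since they come from identities in the groupoid of free modules of rank $n$. The pair $\alpha=(a,\gamma_0)$ is a point of $\bF_Y$.

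\begin{proposition}\label{key}
The family $w$ is a cycle, and $\cl'[w]=\varepsilon[\alpha]$ for a universal sign $\varepsilon$.
\end{proposition}

\begin{proof}
A path from $\alpha$ to the base point in $\bF_\eta$ consists of a path from $a$ to the base point in $\bK(\La_\eta)$, together with a homotopy between this path and $\gamma_0$ in $\bK(\La_{0\eta})$. By \S\ref{dict}, the pair $(\gamma_\eta,\tilde\la_{0\eta})$ is such a path. Call it $\tau_\eta$. The loop $\tau_C^{-1}\tau_x$ consists of $\langle\la_{Cx}\rangle$ and the null-homotopy $\tilde\la_{0C}^{-1}\tilde\la_{0x}$, so its class is $w_{Cx}$.

To apply Lemma \ref{glue}, we must check that the $\tau_C$ come from a path in the direct sum. Take $D\supset D_0$ containing all $C$ with $\tilde\la_{0C}\notin\St(\La_C)^\flat$. The basis $e_0$ lifts $\alpha$ to $\bK^D(Y)$, and the $\tau_C$ with $C\subset D$ give a path in the finite sum $\bigoplus_{C\subset D}\bF_C$. View it as a path in the full sum. Its component at $C\not\subset D$ is given by the basis $e_0$ of $\hat\E_C$ and the trivial lift. This differs from $\tau_C$ by the class of $\tilde\la_{0C}$ in $\sK_C$, which is zero.
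\end{proof}

\begin{definition}\label{c2}
We set $c_2(\E)=[w]\in\CHE(Y,\La)$.
\end{definition}

Since $\cl'$ is injective, this class depends only on $\E$ and on the $\rE(\La_0)$-orbit of $e_0$.

\subsection{The class in the adelic Chow group}
Now let the bases form an elementary structure. Choose also lifts $\tilde\la_{Cx}\in\St(\La_{Cx})$, and form the Steinberg cocycle
\[
z_{Cx}=\tilde\la_{0x}\,\tilde\la_{Cx}^{-1}\,\tilde\la_{0C}^{-1}\in\rK_2(\La_{0Cx}).
\]
As $z_{Cx}$ is central, $\tilde\la_{0C}^{-1}\tilde\la_{0x}=z_{Cx}\tilde\la_{Cx}$. So the class of $z_{Cx}$ in $\sK_{Cx}$ is $w_{Cx}$.

We call the structure \emph{restricted} if there are a divisor $D$ and lifts $\tilde\la_{0\eta}\in\St(\hO_\eta[D^{-1}]\otimes\La)$, for all $\eta=C,x$, such that $z\in\mathcal Z\mathcal B$. The class of $z$ in $\CHA(Y,\La)$ is then the Chern class of \cite[\S 6]{CPT}. Other lifts of this kind change $z$ by an element of $\mathcal B$. The class maps to that of Definition \ref{c2}, and we denote it by $c_2(\E)$ as well.

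\begin{proposition}\label{restricted}
Every elementary structure becomes restricted after a change of the bases $e_x$ at closed points over primes which are not good. If $\La=\Z[G]$ and the fibers over the primes dividing $|G|$ are reduced, no change is needed.
\end{proposition}

\begin{proof}
For $\eta$ not contained in $D_0$, lift $\la_{0\eta}$ to $\St(\La_\eta)$. For $C\subset D_0$, use Lemma \ref{approx} to write $\la_{0C}=\theta_C\mu_C$ with $\theta_C\in\rE(\La_0)$ and $\mu_C\in\rE(\La_C)$. Lift both factors and put $\tilde\la_{0C}=\tilde\theta_C\tilde\mu_C$.

Call $x\in C$ \emph{ordinary} if it lies on no other component of $D_0$, if $\tilde\theta_C$ comes from $\St(\O_x[C^{-1}]\otimes\La)$, and if
\[
\nu_x:=\theta_C^{-1}\la_{0x}\in\GL(\La_x).
\]
Almost all $x\in C$ are ordinary. Indeed, $\tilde\theta_C$ involves finitely many rational functions. Also, after adding a free summand to $\E$, the rational basis $\theta_C^{-1}e_0=\mu_Ce_C$ is a basis of $\hat\E_C$, hence of $\E$ near the generic point of $C$.

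We claim that we can arrange $\nu_x\in\rE(\La_x)$ for almost all ordinary $x$. Note that $\nu_x=\mu_C\la_{Cx}$ is elementary over $\La_{Cx}$. If $x$ lies over a good prime, the claim follows from Lemma \ref{inj}(a).

Suppose next that $\La=\Z[G]$ and that $C$ is a component of a reduced fiber. For almost all $x\in C$ we have $\hO_x\cong W[\![t]\!]$ and $\hO_{Cx}\cong W\{\!\{t\}\!\}$, with $W$ unramified over $\Z_p$. For every finite group, ${\rm SK}_1(W[\![t]\!][G])\to{\rm SK}_1(W\{\!\{t\}\!\}[G])$ is injective (\cite[Cor.~2.14(b)]{CPT}, from \cite{CPT2}). Since $\nu_x$ has trivial determinant on every representation, the claim follows again.

In the remaining cases, choose $u_x\in\GL_n(\La_x)$ with the same class in $\rK_1(\La_x)$ as $\nu_x$. This is possible because $\La_x$ is semilocal. Replace $e_x$ by $u_xe_x$, so that $\nu_x$ becomes elementary. The new transition matrices are
\[
\la_{0x}=\theta_C\nu_x,\qquad\la_{Cx}=\mu_C^{-1}\nu_x,\qquad\la_{C'x}=\la_{0C'}^{-1}\theta_C\nu_x\quad(C'\neq C).
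\]
Each is elementary over the relevant ring, so we still have an elementary structure. This proves the claim.

At the points covered by the claim, put $\tilde\la_{0x}=\tilde\theta_C\tilde\nu_x$ with $\tilde\nu_x\in\St(\La_x)$. Finitely many points of $D_0$ remain. Choose any lifts there; they are defined over $\hO_x[D^{-1}]$ for some $D\supset D_0$. Now $\tilde\la_{0C}^{-1}\tilde\la_{0x}$ comes from $\St(\La_{Cx})$ unless $x$ is one of the remaining points and $C\subset D$. Thus $z$ is the product of a family of type (12) and a finitely supported family, and the latter lies in $\mathcal Z$.
\end{proof}

\section{The Riemann-Roch theorem; bundles with elementary structure}

\begin{theorem}\label{RR}
Let $\La$ be any order in a semisimple $\Q$-algebra. Let $\E$ be a locally free $\O_Y\otimes\La$-module of rank $n$ with generically elementary bases. Then
\[
\cl(c_2(\E))=n[\O_Y\otimes\La]-[\E]
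\]
in $\pi_0\bK(Y)$. Consequently $\chi(\E)-n\,\chi(\O_Y\otimes\La)=-f_*(c_2(\E))$ in $\rK_0(\La)$.
\end{theorem}

\begin{proof}
By Proposition \ref{key} and (\ref{push}), it remains to show that $\varepsilon=-1$.

Let $\La$ be the ring of integers of $\Q(\sqrt{-23})$ and $\mathfrak p$ a prime above $2$. The class $\xi=[\La/\mathfrak p]=[\mathfrak p^{-1}]-[\La]$ has order $3$. Let $\pi\in\La_2$ generate $\mathfrak p\La_2$, so that $\delta(\pi)$ maps to $\xi$. On $Y=\PP^1_\Z$ let $H$ be the curve $t=0$, let $V$ be the fiber over $2$, and let $y=H\cap V$. Take
\[
\mathcal M=\O(H)\otimes\mathfrak p^{-1},\qquad\E=\mathcal M\oplus\mathcal M^{-1}.
\]
Then $\chi(\mathcal M)=2[\mathfrak p^{-1}]$ and $\chi(\mathcal M^{-1})=0$. So $\chi(\E)-2\chi(\O_Y\otimes\La)=2\xi$.

The sheaf $\mathcal M$ has transition functions $l_{0\eta}=t^i\pi^j$, where $i=1$ if $\eta\in H$, $j=1$ if $\eta\in V$, and the exponents are $0$ otherwise. Lift $\diag(l_{\zeta\eta},l_{\zeta\eta}^{-1})$ to $h_{12}(l_{\zeta\eta})$. Then $z_{Cx}=\{l_{Cx},l_{0C}\}$. The only non-trivial terms are $z_{Hy}=\{\pi,t\}$ and $z_{Vy}=\{t,\pi\}$. By \S\ref{construct}, each has symbol $\pi^{-1}$. Hence $f_*(c_2(\E))=-2\xi$. Since $2\xi\neq-2\xi$, we get $\varepsilon=-1$.
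\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (a) is Theorem \ref{pushthm} and part (b) is Proposition \ref{restricted}. Part (c) follows from Theorem \ref{RR} and the compatibility of the two pushdowns in Theorem \ref{pushthm}.
\end{proof}

\begin{remark}
The change of bases in Proposition \ref{restricted} serves only to place $z$ in the restricted product. It is not needed in order to compute. For any elementary structure and any lifts as in \S\ref{ext}, the finite products $\prod_{C\ni x}f_{*Cx}(z_{Cx})$ lie in $\rK_1(\La_p)^\flat$ for almost all $x$, by Propositions \ref{key} and \ref{symb}(c). The others form an idele which represents $n\chi(\O_Y\otimes\La)-\chi(\E)$.
\end{remark}

\section{The Riemann-Roch theorem; general bundles}\label{general}

\subsection{Intersection with a line bundle}
Let $\E$ be any locally free $\O_Y\otimes\La$-module of rank $n$, with transition matrices $\la_{\zeta\eta}$. Let $\LL$ be a line bundle on $Y$, with transition functions $l_{\zeta\eta}$. We use the product $\rK_1(\hO_{0Cx})\times\rK_1(\La_{0Cx})\to\rK_2(\La_{0Cx})$ which extends the Steinberg symbol, and write it in the same way.

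\begin{proposition}\label{cap}
The elements $\{l_{0C},\la_{Cx}\}$ form a cycle. Its class $c_1(\E)\cap c_1(\LL)\in\CHE(Y,\La)$ does not depend on the bases, and
\[
\cl\bigl(c_1(\E)\cap c_1(\LL)\bigr)=([\LL]-[\O_Y])\cdot([\E]-n[\O_Y\otimes\La]).
\]
\end{proposition}

\begin{proof}
The class $[\LL]-[\O_Y]$ and the generic basis of $\LL$ give a point $\ell$ of the $\rK$-theory of $Y$, without coefficients, with support in some divisor $D$. Keep the notation $a$, $\gamma_\eta$ of \S\ref{ext}. Apply Lemma \ref{glue} to $\alpha=\ell\cdot a$ and $\tau_\eta=\ell\cdot\gamma_\eta$. The $\tau_C$ form a path in the direct sum, because everything is supported on $D$.

The class of $\tau_C^{-1}\tau_x$ is the product of the class of $\ell$ over $\hO_{Cx}$ with $[\la_{Cx}]\in\rK_1(\La_{Cx})$. Up to sign, the first factor is the boundary of $l_{0C}$. By linearity of the boundary, the product is $\pm\{l_{0C},\la_{Cx}\}$. So we have a cycle, and $\cl'$ sends its class to $\pm[\ell\cdot a]$ with a universal sign.

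Multiplying the generic basis of $\LL$ by $u\in K^\times$ changes $[\ell\cdot a]$ by the boundary of $u\cdot[a]\in\rK_1(\La_0)$. This is zero, since $[a]=0$ in $\rK_0(\La_0)$. Independence now follows from the injectivity of $\cl'$.

For the sign, return to the example in the proof of Theorem \ref{RR}, with $\LL=\O(H)$ and $\E=\O_Y\otimes\mathfrak p^{-1}$. The only term is $\{t,\pi\}$ at $Hy$, whose symbol is $\pi$. The right hand side has Euler characteristic $\xi$. So the sign is $+$.
\end{proof}

\subsection{Doubling}
From now on $\La=\Z[G]$ and $A=\Q[G]$, and we put $r=N/2$. Given an anti-homomorphism $\iota:A\to\Mat_r(A)$ and a matrix $g=(g_{ij})$, write $g^\iota=(\iota(g_{ji}))$. For a commutative $\Q$-algebra $F$ we obtain a homomorphism
\[
\GL_n(F\otimes A)\to\GL_n(F\otimes\Mat_N(A)),\qquad g\mapsto g^\natural=\diag\bigl(g^{\oplus r},(g^\iota)^{-1}\bigr).
\]

\begin{lemma}\label{double}
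a) There is a unital $Z$-linear anti-homomorphism $\iota:A\to\Mat_r(A)$.

b) For such $\iota$ and any field $F$ of characteristic zero, $g^\iota$ is conjugate to $g^{\oplus r}$. In particular $g^\natural$ is elementary over $F\otimes\Mat_N(A)$.

c) There is an order $\Gamma\subset\Mat_N(A)$ which contains the block diagonal ring $\La'=\Mat_r(\La)\times\iota(\La)$ and satisfies $\Nrd(\Gamma_p^\times)=\Nrd(\La_p^\times)$ for all $p$.
\end{lemma}

\begin{proof}
(a) Let $B$ be a simple factor of $A$, with center $k$ and Schur index $m$. Over a number field, index equals exponent \cite[\S 32]{Re}. So $B\otimes_kB$ has index $m/\gcd(2,m)$, which divides $r$. It therefore has a module of dimension $r\dim_kB$. This module is free of rank $r$ over the first factor. The action of the second factor gives a $k$-linear anti-homomorphism $B\to\Mat_r(B)$.

(b) Over the algebraic closure $\bar F$, the Skolem-Noether theorem shows that $g\mapsto g^\iota$ is conjugate on each simple factor to $r$ copies of transposition. A matrix is conjugate to its transpose. Hence the linear system $y\,g^\iota=g^{\oplus r}y$ has an invertible solution over $\bar F$. Since $F$ is infinite, it has one over $F$. So $g^\natural$ is trivial in $\rK_1$.

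(c) Let $\mathfrak M$ be a maximal order containing $\La'$. Choose a power $q$ of $|G|$ such that $\Nrd(1+q\mathfrak M_p)$ lies in the open subgroup $\Nrd(\La_p^\times)$ for each $p$ dividing $|G|$. Put $\Gamma=\La'+q\mathfrak M$.

If $p\nmid|G|$, both orders are maximal at $p$, and both groups of norms equal the group of integral units of $Z_p$. Let $p$ divide $|G|$. An element of $\La'_p$ which is invertible in $\mathfrak M_p$ is invertible in $\La'_p$, because its inverse is integral. So $\Gamma_p^\times=(\La'_p)^\times(1+q\mathfrak M_p)$. By (b), $\Nrd(\iota(u))=\Nrd(u)^r$. The equality follows.
\end{proof}

Fix $\iota$ and $\Gamma$. By (c), Morita equivalence and (\ref{Fro}), we have $\Cl(\Gamma)=\Cl(\La)$. The map $(u,v)\mapsto\diag(u^{\oplus r},\iota(v))$ is a ring homomorphism $\La\times\La^{\rm op}\to\Gamma$. Extension of scalars along it gives
\[
j_1:\rK_0(\La)\to\rK_0(\Gamma),\qquad j_2:\rK_0(\La^{\rm op})\to\rK_0(\Gamma).
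\]
We define $\kappa=j_1[\La]-j_2[\La^{\rm op}]$.

Suppose that an automorphism $\phi$ of $G$ sends each element to a conjugate of its inverse. Then $g\mapsto\phi(g)^{-1}$ extends to an anti-automorphism of $\La$ which is trivial on the center. In this case $N=2$. We can use this map as $\iota$ and take $\Gamma=\Mat_2(\La)$, so that $\kappa=0$.

For an $\O_Y[G]$-bundle $\E$, the dual $\E^\vee=\mathcal Hom_{\O_Y[G]}(\E,\O_Y[G])$ is locally free over $\O_Y\otimes\La^{\rm op}$. Put
\[
\E^\natural=\Gamma\otimes_{\La\times\La^{\rm op}}(\E\times\E^\vee).
\]
This is locally free of rank $n$ over $\O_Y\otimes\Gamma$. Bases of $\E$ and their duals give bases of $\E^\natural$, with transition matrices $\la_{\zeta\eta}^\natural$.

Choose all the bases of $\E$ in the uncompleted stalks. Then $\la_{0\eta}\in\GL_n(K[G])$. By Lemma \ref{double}(b) with $F=K$, the bases of $\E^\natural$ are generically elementary.

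\begin{definition}
We set $s_N(\E)=-c_2(\E^\natural)\in\CHE(Y,\Gamma)$.
\end{definition}

A change of $e_0$ by $g$ changes the generic basis of $\E^\natural$ by the elementary matrix $g^\natural$. So $s_N(\E)$ does not depend on the bases or on the lifts.

\subsection{The proof of Theorem \ref{B}}
For a locally free module of rank $n$ over any of our sheaves of rings, write $\tilde\chi$ for its Euler characteristic minus that of the free module of rank $n$. Put
\[
b=\bar\chi^P(Y,\E),\qquad d=\deg(\E_\Q)/|G|,\qquad P=f_*(c_1(\E)\cap c_1(\omega)).
\]
The class $P$ comes from $\bigoplus_p\sT_p$, so it has rank zero and lies in $\Cl(\La)$. The class $\chi(\O_Y[G])$ is a multiple of $[\La]$. The Riemann-Roch theorem on the curve $Y_\Q$ therefore gives
\begin{equation}\label{e1}
\tilde\chi(\E)=d[\La]+b .
\end{equation}
By Proposition \ref{cap},
\[
\chi(\E\otimes\omega)-n\,\chi(\omega\otimes\La)=d[\La]+b+P .
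\]

For a group ring, the dual over $\O_Y[G]$ is canonically the dual over $\O_Y$, and likewise over $\Z[G]$. Grothendieck duality thus gives an equivariant quasi-isomorphism
\[
{\rm R}\Gamma(Y,\E^\vee)\simeq{\rm R}\Gamma(Y,\E\otimes\omega)^\vee[-1].
\]
Apply this to $\E$ and to $\O_Y[G]^n$, and subtract. We get
\begin{equation}\label{e2}
\tilde\chi(\E^\vee)=-d[\La^{\rm op}]-(b+P)^\vee .
\end{equation}

Let $c\in\Cl(\La)$ be represented by transition matrices $\la_p$. Then $j_1(c)$ is represented by $\diag(\la_p^{\oplus r},1)$, and $j_2(c^\vee)$ by $\diag(1,(\la_p^\iota)^{-1})$. By Lemma \ref{double}(b) with $F=\Q_p$,
\[
j_1(c)=rc,\qquad j_2(c^\vee)=-rc\qquad\text{in }\Cl(\Gamma)=\Cl(\La).
\]
Now apply Theorem \ref{RR} to the order $\Gamma$ and the bundle $\E^\natural$. Using (\ref{e1}) and (\ref{e2}), we obtain
\[
f_*(s_N(\E))=\tilde\chi(\E^\natural)=j_1\tilde\chi(\E)+j_2\tilde\chi(\E^\vee)=d\kappa+rb+r(b+P).
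\]
Hence $Nb=f_*(s_N(\E))-rP-d\kappa$, which is the assertion. \qed

\section{Appendix: Central extensions and Schur indices}

\begin{definition}\label{level}
A \emph{functorial extension} is a central extension
\[
1\to\rK_2(F[G])\to\mathcal G(F)\to\GL(F[G])\to1
\]
depending functorially on the field $F$ of characteristic zero. Let $\psi:\St(F[G])\to\mathcal G(F)$ be the map given by the universal property of the Steinberg group. The extension has \emph{level} $m$ if $\psi$ is the $m$-th power map on $\rK_2$ of each factor of $F[G]$ which is a matrix algebra over a field. It is \emph{additive} if lifts of block matrices $\diag(g,1)$ and $\diag(1,g')$ always commute.
\end{definition}

The last condition holds whenever the pullback of the extension by block sum is the Baer sum of its pullbacks from the two blocks. That is how the additivity of ${\rm ch}_2$ is expressed in terms of extensions. We prove Theorem \ref{C} in three steps.

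\subsection{Existence}
By Lemma \ref{double}(b), $g\mapsto g^\natural$ takes values in the elementary group. Pull back the Steinberg extension along it. The result is additive, because elementary matrices in complementary blocks have lifts which involve disjoint sets of indices.

On a split factor, $g^\natural$ is conjugate to the sum of $r$ copies of $g$ and $r$ copies of its inverse transpose. Inverse transposition sends $\{u,v\}$ to $\{u^{-1},v^{-1}\}=\{u,v\}$. So the level is $2r=N$. Pushing out by power maps gives all multiples of $N$.

\subsection{The level of an additive extension is even}
Take $F=\Q(\!(t)\!)$ and work in the factor of the trivial character. Let $g_i$ be the diagonal matrix with $t$ in place $i$ and $1$ elsewhere. The commutator of lifts is an alternating bimultiplicative pairing on diagonal matrices. By additivity it is trivial on $(g_1g_2^{-1},g_1g_3^{-1})$. Its value there is also
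\[
\psi[h_{12}(t),h_{13}(t)]=\{t,t\}^m ,
\]
whose tame symbol is $(-1)^m$. So $m$ is even.

\subsection{The Schur indices divide the level}
Let $B$ be a simple factor of $\Q[G]$, of degree $d\geq2$ over its center $k$. Then $B$ is a cyclic algebra \cite[\S 32]{Re}. Thus there are a cyclic extension $L/k$ of degree $d$, a generator $\sigma$ of its group, an element $b\in k^\times$, and an isomorphism $L\otimes_kB\cong\Mat_d(L)$ under which $\sigma\otimes1$ becomes $y\mapsto a\,\sigma(y)\,a^{-1}$. Here $a$ acts on the standard basis by $v_j\mapsto v_{j+1}$ for $j<d$, and $v_d\mapsto bv_1$. The Schur index of $B$ is the order of $b$ in $k^\times/{\rm N}_{L/k}(L^\times)$.

Take $F=L(\!(t)\!)$. Then $\Mat_d(F)=F\otimes_kB$ is a $\sigma$-stable factor of $F[G]$, and we identify its Steinberg group with $\St(F)$. The action of $\sigma$ on the subgroup $\rK_2(F)$ is the natural one. For $i,j\leq d$ we have
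\[
\sigma\bigl(x_{ij}(u)\bigr)=x_{i+1,j+1}\bigl(b_i\,\sigma(u)\,b_j^{-1}\bigr),
\]
with indices modulo $d$, where $b_d=b$ and the other $b_i$ equal $1$.

Put $h=h_{12}(t)$. Then $\sigma^j(h)=h_{j+1,j+2}(t)$ for $0\leq j\leq d-2$, while
\[
\sigma^{d-1}(h)=w_{d1}(b^{-1}t)\,w_{d1}(-b^{-1})=h_{d1}(b^{-1}t)\,h_{d1}(b^{-1})^{-1}=\{b^{-1},t\}\,h_{d1}(t).
\]
The relations $h_{jl}(t)h_{ij}(t)=h_{il}(t)$ and $h_{ij}(t)h_{ji}(t)=1$ of \cite[Lemma 9.10]{Mi} now give
\begin{equation}\label{cyc}
\sigma^{d-1}(h)\cdots\sigma(h)\,h=\{b^{-1},t\}.
\end{equation}

Let $\hat g\in\mathcal G(F)$ lift the matrix which is $\diag(t,1,\ldots,1)$ in our factor and $1$ in the others. Then $\sigma(\hat g)^{-1}\hat g$ lifts $\diag(t,t^{-1},1,\ldots,1)$. Hence
\[
\sigma(\hat g)^{-1}\hat g=\beta\,\psi(h)\quad\text{for some }\beta\in\rK_2(F[G]).
\]
Apply $\sigma^{d-1},\ldots,\sigma,1$ to this identity and multiply the results in that order. The left side telescopes to $1$, since $\sigma^d=1$ on $\mathcal G(F)$. The map $\psi$ commutes with $\sigma$ by uniqueness. So (\ref{cyc}) gives
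\[
\{b,t\}^m=\prod\nolimits_{j=0}^{d-1}\sigma^j(\beta).
\]
Project to $\rK_2(F)$ and take the tame symbol. We find that $b^m$ is a norm from $L^\times$. Therefore the Schur index of $B$ divides $m$. This completes the proof of Theorem \ref{C}. \qed

\end{document}
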